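\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Comparing volumes in an eternally inflating universe with an arbitrary clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermalized regions of an eternally inflating universe have infinite volumes,
and the ratios obtained by cutting them off at a time $t$ depend on how $t$ is
defined. Vilenkin's $\epsilon$-prescription removes this dependence
approximately. I show that, in the branching-diffusion description of
inflation, it can be removed exactly. Co-moving space is swept in a fixed
order, up to the first point that never thermalizes. The swept volume is
infinite, but grows only linearly with time. In almost every eternally
inflating spacetime its composition tends to a limit which is the same for all
time variables with bounded lapse and for all initial conditions. The limit is
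expressed through the probability of eternal inflation, for any smooth
potential and any number of fields. I evaluate it for a low hilltop, where
Vilenkin's estimate becomes exact, and for a broad asymmetric quantum region,
where that estimate does not apply. I also find the exact distribution of the
histories that determine the density fluctuations.
\end{abstract}

\maketitle

\section{Introduction}

In a wide class of models, quantum fluctuations of the inflaton field $\varphi$
prevent inflation from ever ending globally \cite{eternal}. A finite initial
region then produces an infinite thermalized volume. If the potential has two
minima, a typical observer's odds of living in one or the other are
proportional to the ratio of the corresponding volumes,
\begin{equation}
r={\cal V}_*^{(1)}/{\cal V}_*^{(2)} ,
\end{equation}
which has to be regularized. A cutoff on a surface $t={\rm const}$ gives an
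answer that depends exponentially on the choice of $t$ \cite{LLM94}.

Vilenkin \cite{AV} suggested cutting off each type of region at its own time,
when a fraction $\epsilon$ of its co-moving volume is still to thermalize. For
a potential which is nearly symmetric in the region dominated by fluctuations,
he found
\begin{equation}
r\sim [Z_*^{(1)}/Z_*^{(2)}]^3 ,
\label{AVest}
\end{equation}
where $Z_*^{(j)}$ are the slow-roll expansion factors. Some dependence on $t$
remains. It is small for a smooth hilltop and a one-parameter family of time
variables \cite{WV}. But the cancellation relies on neglecting diffusion during
the slow roll, and similar rules for choosing the two cutoff times give
exponentially different answers \cite{LM}.

Later proposals meet the difficulty in different ways. Some adopt a preferred
clock \cite{clocks}. The stationary measure \cite{stationary} resets the clock
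for each outcome, and its invariance has been checked in particular models.
Pocket-based measures \cite{pockets} compare different minima by counting
regions, so a volume factor has to be supplied separately. The spherical cutoff
\cite{spherical} is gauge-invariant, but it has no general analytic solution
and cannot compare discrete minima.

The strongest result I know of is Winitzki's reheating-volume measure
\cite{RV}, which is exactly gauge-invariant and independent of initial
conditions. It is defined, however, on the rare spacetimes in which inflation
happens to end everywhere. Its relation to the eternal spacetimes is heuristic,
and in general it does not reproduce Eq.~(\ref{AVest}). The finite-history
regulator discussed in Ref.~\cite{Guleryuz} also discards the eternal
spacetimes, and the volume renormalization of Ref.~\cite{CIM} breaks down when
inflation becomes eternal.

Here I give an exactly invariant prescription that works within a single
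eternal spacetime. The gauge dependence arises because the volume grows
exponentially, so that most of it lies next to the cutoff \cite{spherical}. I
therefore apply the cutoff to a co-moving region which reaches the set of
eternally inflating points without entering it. The thermalized volume of this
region grows linearly, and the neighborhood of the cutoff becomes negligible.
The result for two minima is
\begin{equation}
r=\frac{\left|e^{\pi/H^2}X'\right|_{\varphi=\varphi_*^{(1)}}}
{\left|e^{\pi/H^2}X'\right|_{\varphi=\varphi_*^{(2)}}} .
\label{main}
\end{equation}
Here $H(\varphi)$ is the expansion rate in Planck units, $\varphi_*^{(j)}$ are
the endpoints of inflation, and $X(\varphi)$ is the probability, introduced in
Ref.~\cite{fractal}, that a domain with field $\varphi$ contains an eternal
point.

Two further ingredients have precedents. Averages along one eternal worldline
have been used to count bubbles in recycling landscapes \cite{watchers}. The
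decomposition of a random tree into infinite lines and finite branches is
classical, and its depth-first exploration is a familiar tool in probability
theory \cite{trees}. What is new, to my knowledge, is the use of this
exploration as a volume regulator, the proof of its invariance, and
Eq.~(\ref{main}) with its consequences.

The next Section describes the model, and Section III states the prescription.
The volume ratio is calculated in Section IV. Section V proves that this ratio
is attained in individual spacetimes, whatever the time variable. Two classes
of potentials are treated in Section VI and density fluctuations in Section
VII. Section VIII discusses the results and their limitations.

\section{Branching spacetimes}

Let the fields $\varphi$ range over a bounded connected region ${\cal F}$ with
a smooth boundary, on which inflation ends. I assume that $H(\varphi)$ is smooth
and positive up to the boundary. Along a co-moving worldline, parametrized by
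$N=\ln a$, the fields diffuse with the generator \cite{Starob,LLM94}
\begin{equation}
L=De^{-S}\nabla\cdot e^{S}\nabla=D\nabla^2+b\cdot\nabla ,
\end{equation}
where
\begin{equation}
D=\frac{H^2}{8\pi^2},\qquad S=\frac{\pi}{H^2},\qquad
b=D\nabla S=-\frac{\nabla H}{4\pi H}.
\end{equation}
The boundary is absorbing, and $L$ is symmetric with respect to the weight
$m=e^S/D$. This is the Ito ordering, for which the equations written in
different time variables describe the same process \cite{ordering}. The
ordering used in Ref.~\cite{AV} adds a multiple of $\ln H$ to $S$. Sections
II--V hold for any smooth $S$.

For the spacetime as a whole I use the branching description
\cite{Aryal,LLM94}. Space is divided into co-moving cells, each representing one
unit of physical volume. An inflating cell splits into $K\geq2$ daughters at
the rate $\beta=3/(K-1)$ per e-fold. The daughters inherit its field and then
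evolve independently. A cell thermalizes when its field reaches
$\partial{\cal F}$. For every $K$, the mean density of cells obeys the usual
equation for the physical volume,
\begin{equation}
\partial_N\tilde{\cal P}=L^\dagger\tilde{\cal P}+3\tilde{\cal P}.
\label{phys}
\end{equation}
All results below are statements about this model.

Call a cell {\it eternal} if it has an infinite line of descent, and
{\it finite} otherwise. This property makes no reference to a time variable.
Let $X(\varphi)$ be the probability of being eternal, and let $g=1-X$. A cell
which splits is finite when all its daughters are, so $Lg+\beta(g^K-g)=0$, with
$g=1$ on the boundary. Equivalently,
\begin{equation}
LX+c(X)X=0,\qquad X|_{\partial{\cal F}}=0,\qquad
c(X)=\beta\sum_{i=1}^{K-1}(1-X)^i .
\label{Xeq}
\end{equation}
The function $c$ decreases from $c(0)=3$ to $c(1)=0$. The equation of
Ref.~\cite{fractal} is the formal limit $K\to1$. By the maximum principle and
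Hopf's lemma, either $X\equiv0$, or $0<X<1$ inside ${\cal F}$ and the normal
derivative $\partial_nX$ vanishes nowhere on the boundary.

The second case occurs whenever the solutions of Eq.~(\ref{phys}) grow, that is,
when the lowest eigenvalue $\gamma$ of $-L$ is less than 3. To see this,
normalize the positive ground state $\psi$ so that $\psi<1$ and
$c(\psi)\geq\gamma$. Then $L\psi+c(\psi)\psi\geq0$, so the mean of the product
of $1-\psi$ over all inflating cells does not increase with $N$. In a finite
spacetime this product is eventually 1. Hence $g\leq1-\psi$, and $X\geq\psi>0$.
From now on I assume $\gamma<3$.

\section{The prescription}

At each splitting, number the daughters $1,\dots,K$ by a rule that does not
depend on their future. For $K=2$, one can bisect a co-moving box along the
three axes in turn and put the lower half first. This numbering orders all
worldlines lexicographically, like the points of a space-filling curve.

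Now sweep the initial cell in this order, adding up the thermalized volume to
the future of the points passed. If the spacetime is finite, the sweep covers
all of it and returns the actual volumes. If it is eternal, there is a first
eternal worldline $\Gamma$, which enters the first eternal daughter at every
splitting. As we shall see, the sum diverges as the sweep approaches $\Gamma$.

I call a cell {\it swept} if no eternal worldline precedes it. This means that
all earlier sisters of the cell and of its ancestors are finite. The
prescription is to apply an ordinary equal-time cutoff to the swept cells.

Let $f\geq0$ be a bounded function of the history of $\varphi$ during the last
$\ell$ e-folds before thermalization, where $\ell$ is any fixed integer. For
example, $f$ may be 1 for one type of region and 0 for the other. Its values on
the finitely many histories shorter than $\ell$ do not matter. Define
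\begin{equation}
{\cal V}[f;t_c]=\sum f ,
\end{equation}
where the sum is over swept cells thermalizing at $t\leq t_c$. The only
condition on the time variable is that, for some constants $T_\pm$,
\begin{equation}
0<T_-\leq dt/dN\leq T_+<\infty
\label{lapse}
\end{equation}
along all inflating worldlines. This includes proper time, the family
$dt=H^{-\alpha}dN$ of Refs.~\cite{AV,WV}, and every $dt=T(\varphi)dN$ with $T$
continuous and positive up to the boundary. The lapse may also depend on
position and history, and may even be chosen after inspecting the whole
spacetime.

The next two Sections prove the following statement.

{\it Fix $f$ and any initial field in ${\cal F}$. In almost every eternal
spacetime, simultaneously for all time variables obeying Eq.~(\ref{lapse}),}
\begin{equation}
\lim_{t_c\to\infty}\frac{{\cal V}[f;t_c]}{{\cal V}[1;t_c]}
=\frac{\Phi[f]}{\Phi[1]} ,
\label{theorem}
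\end{equation}
{\it where $\Phi$ is a positive linear functional that does not depend on the
spacetime, the time variable, the numbering rule or the initial field. If $f$
depends only on the point of thermalization, then}
\begin{equation}
\Phi[f]\propto\oint_{\partial{\cal F}} f\,e^{S}\,|\partial_nX|\,d\Sigma .
\label{flux}
\end{equation}
For one field, Eq.~(\ref{flux}) gives Eq.~(\ref{main}).

\section{The volume ratio}

We first need the mean number of swept cells with a given history. Along a line
of descent, the field performs the diffusion $L$, and the splittings form an
independent Poisson process of rate $\beta$. If the line enters the $i$th
daughter at a splitting, it remains swept only if the $i-1$ earlier sisters are
finite. This has probability $g^{i-1}$, independently of the line's own future
and of the other splittings. Summing over $i$, each splitting contributes the
factor
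\begin{equation}
1+g+\dots+g^{K-1}=1+c/\beta ,
\end{equation}
where $c$ stands for $c(X(\varphi))$. The Poisson average of the product of
these factors is
\begin{equation}
\exp\int c\,dN .
\label{weight}
\end{equation}
Thus the mean of a sum over swept cells equals an average over a single
worldline, with the weight (\ref{weight}) in place of $a^3$. In particular, the
density of swept cells obeys Eq.~(\ref{phys}) with 3 replaced by $c$.

According to Eq.~(\ref{Xeq}), $X$ is a positive zero mode of $L+c$. The highest
eigenvalue of this operator is therefore exactly zero, for every potential. A
zero eigenvalue is unaffected by a change of time variable \cite{fractal},
which is the underlying reason for the invariance.

Let $k_N(\varphi,\varphi')$ be the kernel of $e^{N(L+c)}$. It is the mean
density of swept cells at $\varphi'$ after $N$ e-folds, starting from one cell
at $\varphi$. It satisfies
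\begin{equation}
m(\varphi)k_N(\varphi,\varphi')=m(\varphi')k_N(\varphi',\varphi),\qquad
\int k_N(\varphi,\varphi')X(\varphi')\,d\varphi'=X(\varphi).
\label{kernel}
\end{equation}
Hence the density
\begin{equation}
\rho=mX\Big/\int mX^2d\varphi
\end{equation}
is stationary. I write $\langle\dots\rangle_\rho$ for the average over
spacetimes, integrated over the initial field with the weight $\rho$. Since
$\int\rho X\,d\varphi=1$, the eternal spacetimes have total weight 1.

By stationarity, the mean of $\sum f$ over swept cells thermalizing at
$n<N\leq n+1$ is the same in this ensemble for all $n\geq\ell$. I define
$\Phi[f]$ to be this mean. Since $\rho$ vanishes on the boundary, its outward
flux there is $D|\partial_n\rho|\propto e^S|\partial_nX|$. This gives
Eq.~(\ref{flux}) and shows that $0<\Phi[1]<\infty$.

We shall also need a bound on finite branches. Let $w(\varphi)$ be the mean
thermalized volume produced by a cell, with eternal outcomes counted as zero.
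Now all $K-1$ sisters must be finite at each splitting, so the factor per
splitting is $Kg^{K-1}$. Thus $w$ is the worldline average of
$\exp\int c_1dN$, taken up to thermalization, with
\begin{equation}
c_1=\beta(Kg^{K-1}-1)<c\quad\hbox{inside }{\cal F}.
\end{equation}
The highest eigenvalue of $L+c_1$ is therefore strictly negative. The
contribution to $\int\rho w\,d\varphi$ from cells thermalizing between $n$ and
$n+1$ is at most $e^3\int\rho\,e^{n(L+c_1)}1\,d\varphi$, which decays
exponentially with $n$. Hence
\begin{equation}
\int\rho w\,d\varphi<\infty .
\label{finite}
\end{equation}

\section{Arbitrary time variables}

To pass from mean values to a single eternal spacetime, divide $\Gamma$ into
segments $n<N\leq n+1$. Let the block $B_n$ consist of the $n$th segment and
the complete futures of the earlier sisters that split off from it. All these
sisters are finite, and every swept thermalized cell belongs to exactly one
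block. Let $Y_n$ be the sum of $f$ over the thermalized cells of $B_n$. It is a
function of $B_{n-\ell},\dots,B_n$.

The blocks form a Markov chain. Indeed, a cell present at $N=n$ lies on
$\Gamma$ if it is swept and eternal. The first condition does not involve its
future, and the second involves nothing else. Given all earlier blocks, its
future is therefore that of a new cell conditioned to be eternal, starting from
the value $\xi_n$ of the field on $\Gamma$. The transition density of the field
on $\Gamma$ is
\begin{equation}
Q_N(\varphi,\varphi')=k_N(\varphi,\varphi')X(\varphi')/X(\varphi),
\label{Q}
\end{equation}
and by Eq.~(\ref{kernel}) its stationary distribution is $\rho X$. The eternal
spacetimes of the ensemble $\langle\dots\rangle_\rho$ thus give the stationary
version of the chain.

I now use a standard theorem \cite{MT}. Suppose that, after a fixed number of
steps, the transition probability of a Markov chain is bounded below by a
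nonzero measure independent of the starting state. Then the running average of
any integrable function converges almost surely to its stationary mean, for
every initial distribution.

To check the hypothesis, let $\varphi'$ lie in a closed ball inside ${\cal F}$.
The kernel $k_1(\varphi,\varphi')$ is smooth and is positive for interior
$\varphi$. By the parabolic Hopf lemma, it is bounded below by a constant times
the distance from $\varphi$ to the boundary. The function $X(\varphi)$ is
bounded above by a constant times the same distance. So
$Q_1(\varphi,\varphi')$ has a positive lower bound, uniformly in $\varphi$. It
follows that the chain $(B_{n-\ell},\dots,B_n)$ meets the hypothesis after
$\ell+2$ steps.

Next we find the stationary mean of $Y_n$. Let $A_n$ be the sum of $f$ over
swept cells thermalized by $N=n$. Let $R_n$ be the sum of $f$ over the
thermalized future of those swept cells which are inflating at $N=n$ and are
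finite. In an eternal spacetime,
\begin{equation}
A_n+R_n=Y_0+\dots+Y_{n-1}.
\end{equation}
In a finite spacetime $A_n+R_n$ does not depend on $n$, and I set $Y_n=0$. In
both cases,
\begin{equation}
Y_n=(A_{n+1}-A_n)+(R_{n+1}-R_n).
\end{equation}
For $n\geq\ell$ the first bracket has mean $\Phi[f]$ by definition. The mean
$\langle R_n\rangle_\rho$ is finite by Eq.~(\ref{finite}). It is independent of
$n\geq\ell$, because the mean distribution of swept cells and of their last
$\ell$ e-folds is stationary. Hence $\langle Y_n\rangle_\rho=\Phi[f]$, and
almost surely
\begin{equation}
\frac1n\sum_{k<n}Y_k\to\Phi[f].
\label{LLN}
\end{equation}

Let $Y_k^{(s)}$ be the part of $Y_k$ due to cells thermalized by $N=k+s$, for
$s=1,2,\dots$. The same theorem gives
\begin{equation}
\frac1n\sum_{k<n}Y_k^{(s)}\to\Phi_s[f],
\label{LLNs}
\end{equation}
where the stationary means $\Phi_s[f]$ tend to $\Phi[f]$ as $s\to\infty$, by
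monotone convergence. Equations (\ref{LLN}) and (\ref{LLNs}) are countably many
statements, so with probability one they all hold.

Take a spacetime in which they hold, and only now choose a time variable. Let
$N_c$ be the value of $N$ at which $\Gamma$ reaches $t=t_c$, and let $n$ be its
integer part. Cells in blocks $k>n$ leave $\Gamma$ after the cutoff and are not
counted. A cell contributing to $Y_k^{(s)}$ with $k\leq n$ thermalizes, by
Eq.~(\ref{lapse}), no later than $t_c-(n-k)T_-+sT_+$. Therefore
\begin{equation}
\sum_{k\leq n-sT_+/T_-}Y_k^{(s)}\;\leq\;{\cal V}[f;t_c]\;\leq\;
\sum_{k\leq n}Y_k .
\end{equation}
Dividing by $N_c$, and letting first $t_c\to\infty$ and then $s\to\infty$, we
obtain
\begin{equation}
{\cal V}[f;t_c]=N_c\,\bigl(\Phi[f]+o(1)\bigr).
\label{linear}
\end{equation}
The time variable enters the leading term only through the common factor
$N_c$. This completes the proof of Eq.~(\ref{theorem}).

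The cutoff times need not be the same for different types of regions. If they
differ by $o(t_c)$, the ratio of the corresponding values of $N_c$ tends to 1.
The cutoff times of Ref.~\cite{AV}, and those of each scheme in Ref.~\cite{LM},
differ asymptotically by a constant. On the swept region, all these schemes
therefore agree. One can also dispense with time altogether and stop the sweep
when the accumulated volume reaches a given value. The blocks are swept in the
order $B_0,B_1,\dots$, so Eq.~(\ref{LLN}) gives the same limit.

Equation (\ref{linear}) also shows that the fraction of the volume thermalized
within any fixed time of the cutoff tends to zero. A bounded delay between
thermalization and observation has no effect on probabilities, even if it
depends on the outcome. There is thus no youngness bias, and no time-delay bias
of the kind found for global cutoffs \cite{GV}.

Finally, no part of the spacetime has to be permanently excluded. Keep all cells
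thermalized before $N=n_0$, and start a separate sweep in each cell inflating at
$n_0$. The resulting sets increase with $n_0$ and exhaust the thermalized
volume. Each involves finitely many sweeps. The finite ones contribute a bounded
amount, and the eternal ones obey Eq.~(\ref{linear}), each with its own $N_c$.
Hence Eq.~(\ref{theorem}) holds for every $n_0$, and so also in the limit
$n_0\to\infty$. The usual, gauge-dependent cutoff takes the same two limits in
the opposite order.

\section{Two examples}

For a single field, define the flux $J$ and its velocity $u$ by
\begin{equation}
J=-e^SX',\qquad u=-DX'/X ,
\end{equation}
so that $r=|J(\varphi_*^{(1)})/J(\varphi_*^{(2)})|$. Equation (\ref{Xeq}) gives
\begin{equation}
(\ln|J|)'=c/u,\qquad Du'=u^2-(b-D')u+cD .
\label{riccati}
\end{equation}
The function $u$ is finite inside the interval and tends to $+\infty$ at its
right end, $\varphi_*\equiv\varphi_*^{(2)}$. I give the estimates for the right
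slope; those for the left slope follow by reflection.

\subsection{A low hilltop}

Let $H=\lambda h(\varphi)$, with $h$ fixed and $\lambda\to0$. Suppose that the
only critical point of $h$ is a maximum at $\varphi=0$, with
$0<\mu\equiv b'(0)<3$. No symmetry is assumed. The drift $b$ does not depend on
$\lambda$, while $D=\lambda^2\hat D(\varphi)$. The trial function
$\exp[-\mu\varphi^2/2D(0)]$, truncated smoothly at a large multiple of
$\lambda$, gives $\limsup\gamma\leq\mu$. Inflation is therefore eternal for
small $\lambda$.

The difference $\zeta=u-b$ obeys
\begin{equation}
D\zeta'=\zeta(\zeta+b+D')+D\,(c+bD'/D-b').
\end{equation}
Since $0\leq c\leq3$, the last bracket is bounded in magnitude by a constant
$E$ independent of $\lambda$. Since $D'=O(\lambda^2\varphi)$, there is a
constant $b_1>0$ such that $b\geq2b_1\varphi$ and $b+D'\geq b_1\varphi$ on
$[0,\varphi_*]$ for small $\lambda$. Put
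\begin{equation}
C=\max(1,2E/b_1)\max\hat D,\qquad M_0=(2C/b_1)^{1/2}.
\end{equation}
Then, for $M_0\lambda\leq\varphi<\varphi_*$,
\begin{equation}
-\frac{C\lambda^2}{\varphi}\leq\zeta\leq
C\lambda^2\max\left(\frac1\varphi,\frac1{\varphi_*-\varphi}\right).
\label{bounds}
\end{equation}
For the lower bound, note that on the rising curve $\zeta=-C\lambda^2/\varphi$
we have $D\zeta'\leq-Cb_1\lambda^2/2+DE\leq0$. The solution can cross this curve
only downwards. Since it ends at $+\infty$, it is never below the curve. For
the upper bound, suppose that $\zeta>C\lambda^2/\varphi$ at some point. From
there on $D\zeta'\geq\zeta^2$, so $\zeta$ diverges within a distance
$C\lambda^2/\zeta$. This distance cannot be less than $\varphi_*-\varphi$.

It follows that $u\geq b_1\varphi$ in this range. Integrating $X'/X=-u/D$, we
see that $X$, and with it $3-c$, is bounded by a fixed Gaussian function of
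$\varphi/\lambda$. We now integrate the first of Eqs.~(\ref{riccati}), using
\begin{equation}
|c/u-3/b|\leq(3-c)/u+3|\zeta|/(ub)
\end{equation}
and noting that $c/u$ is bounded in the layer $\varphi_*-\varphi<\lambda^2$.
For $M\geq M_0$ this gives
\begin{equation}
\ln\frac{J(\varphi_*)}{J(M\lambda)}
=3\int_{M\lambda}^{\varphi_*}\frac{d\varphi}{b}
+O(M^{-2})+O(\lambda^2|\ln\lambda|),
\label{outer}
\end{equation}
with constants independent of $M$ and $\lambda$.

It remains to compare $J(M\lambda)$ with $J(-M\lambda)$. The functions
$y_\lambda(x)=X(\lambda x)/X(0)$ are positive solutions of linear equations
whose coefficients are locally bounded, uniformly in $\lambda$. By Harnack's
inequality, any sequence $\lambda\to0$ has a subsequence on which
$X(0)\to\theta\in[0,1]$ and $y_\lambda\to y$ locally in $C^1$. The limit is
positive and satisfies
\begin{equation}
\hat D_0y''+\mu xy'+c(\theta y)y=0,\qquad \hat D_0\equiv\hat D(0).
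\end{equation}
By Eq.~(\ref{bounds}), $\hat D_0y'/y=-\mu x+O(1/|x|)$ at large $|x|$. So $y$ and
$y'$ decay as $e^{-\mu x^2/2\hat D_0}$, up to powers of $x$.

This forces $y$ to be even. Let $\bar y(x)=y(-x)$ and
$W=e^{\mu x^2/2\hat D_0}(y'\bar y-y\bar y')$. Then $W(0)=2y'(0)$,
$W(\infty)=0$, and
\begin{equation}
\hat D_0W'=e^{\mu x^2/2\hat D_0}\,y\bar y\,[c(\theta\bar y)-c(\theta y)].
\end{equation}
Suppose $y'(0)>0$. The ratio $y/\bar y$ increases as long as $W>0$, and $W$ does
not decrease as long as $y\geq\bar y$. Hence $W\geq W(0)$ for all $x>0$, a
contradiction. The case $y'(0)<0$ is excluded in the same way. Thus $y'(0)=0$,
and $y=\bar y$ by uniqueness for the initial value problem.

Since $S(M\lambda)-S(-M\lambda)=O(M^3\lambda)$ and $y'(M)\neq0$, we conclude
that $|J(-M\lambda)/J(M\lambda)|\to1$. Combining this with Eq.~(\ref{outer})
for both slopes, and letting $M\to\infty$ after $\lambda\to0$, we obtain
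\begin{equation}
\lim_{\lambda\to0}r=\lim_{\varphi_0\to0}
\left[\frac{Z_*^{(1)}}{Z_*^{(2)}}\right]^3,\qquad
Z_*^{(j)}=\exp\left[-4\pi\int_{(-1)^j\varphi_0}^{\varphi_*^{(j)}}
\frac{H}{H'}\,d\varphi\right].
\label{hilltop}
\end{equation}
The limit on the right exists because $1/b-1/(\mu\varphi)$ is bounded. The
estimate (\ref{AVest}) thus becomes an equality, with coefficient 1 for every
$K$.

\subsection{A broad quantum region}

Now let $H=\delta\,h(x)$ with $x=\delta\varphi$, and let $\delta\to0$ with $h$
and the endpoints in $x$ fixed. In this slow-roll limit the parameter
\cite{Creminelli}
\begin{equation}
\Omega=\frac{b^2}{12D}=\frac{H'^2}{24H^4}
\end{equation}
is a fixed function of $x$, so diffusion is nowhere negligible. Suppose that
$\Omega<1$ between two interior points $\varphi_0^{(1)}$ and $\varphi_0^{(2)}$.
Beyond them, up to and including the endpoints, let $\Omega>1$, with the drift
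directed outwards. The potential is otherwise arbitrary.

Write $D=\delta^2\hat D(x)$, $b=\delta\,\hat b(x)$ and
$p=-\delta^2\partial_x\ln X$. Equations (\ref{riccati}) become
\begin{equation}
\delta^2\partial_x\ln|J|=\frac{c}{\hat Dp},\qquad
\delta^2\partial_xp=p^2-\frac{\hat b}{\hat D}\,p+\frac{c}{\hat D}.
\label{peq}
\end{equation}
For large $|p|$ the right-hand side of the second equation exceeds $p^2/2$.
This would make $p$ diverge, forwards or backwards, within a distance
$O(\delta^2)$. So $p$ is bounded on closed interior intervals, uniformly for
small $\delta$.

Let $I$ be a closed interval on which $\Omega<1$. If $c$ were sufficiently close
to 3 throughout $I$, the right-hand side would exceed a positive constant times
$1+p^2$, and $p$ would again diverge. Hence $\max_IX$ is bounded below as
$\delta\to0$. The same argument, applied to the ground state $\psi$ with
$\gamma$ in place of $c$, shows that $\gamma<3$, as required.

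Let $x_0$ and $x_*$ correspond to $\varphi_0^{(2)}$ and $\varphi_*$. Between
them, the right-hand side with $c=3$ has the roots
\begin{equation}
p_\pm=\frac{\hat b}{2\hat D}\left(1\pm\sqrt{1-1/\Omega}\right).
\end{equation}
Fix $x_1>x_0$ and a small $\eta>0$. On the curve $p=p_+-\eta$, for $x\geq x_1$,
we have $\partial_xp\leq-{\rm const}/\delta^2$. For small $\delta$ the curve can
be crossed only downwards, and so $p\geq p_+-\eta$ on $[x_1,x_*)$. Since $x_1$ is
arbitrary, $X\to0$ and $c\to3$ uniformly on every such interval. If now
$q=p-p_+$ exceeded $\eta$ at a point of the interval, we would have
$\delta^2\partial_xq\geq q^2/2$ from there on. This is possible only within
$O(\delta^2)$ of $x_*$. Thus $p\to p_+$ on $(x_0,x_*)$, and by dominated
convergence
\begin{equation}
\delta^2\ln\frac{J(x_*)}{J(x_1)}\to\int_{x_1}^{x_*}\frac{3\,dx}{\hat Dp_+}.
\end{equation}

Finally, $J(x_1)=e^SXp/\delta$. The bounds on $p$ and on $\max_IX$ give
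\begin{equation}
0\geq\delta^2\ln X(x_1)\geq-{\rm const}\cdot\max_{x\in I}|x_1-x|-o(1).
\end{equation}
After taking $\delta\to0$, we let both $x_1$ and $I$ approach $x_0$. The result
is
\begin{equation}
\ln r=\Lambda^{(1)}-\Lambda^{(2)}+o(\delta^{-2}),\qquad
\Lambda^{(j)}=\frac{\pi}{H^2(\varphi_0^{(j)})}
+\int_{\varphi_0^{(j)}}^{\varphi_*^{(j)}}
\frac{6}{1+\sqrt{1-1/\Omega}}\,\frac{d\varphi}{b}.
\label{broad}
\end{equation}

Both terms in $\Lambda^{(j)}$ are of order $\delta^{-2}$, and neither depends on
$K$. The second has the form found in Ref.~\cite{DSV} for the logarithm of the
mean volume in non-eternal inflation. Its integrand reduces to that of
$3\ln Z_*^{(j)}$ where $\Omega\gg1$. The first is the de Sitter entropy at the
edge of the quantum region, and it favors the edge with lower energy. A weight
of this kind has been obtained from the no-boundary wave function \cite{HHH}.
Here it arises for any initial state.

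\section{Density fluctuations}

The density fluctuations in a thermalized cell are determined by the history of
$\varphi$ along its worldline. By Eq.~(\ref{theorem}), the distribution of these
histories is given by $\Phi$ in every time variable. It takes a simple form if
the history is read backwards, as was done for co-moving observers in
Ref.~\cite{reversed}.

Let $\varphi_i$ be the field $s_i$ e-folds before thermalization, with
$s_1<\dots<s_n$. Let $j_s(\varphi,z)$ be the density, with the weight
(\ref{weight}), for a worldline starting at $\varphi$ to thermalize at
$z\in\partial{\cal F}$ after $s$ e-folds. The joint density of $z$ and the
$\varphi_i$ under $\Phi$ is
\begin{equation}
\rho(\varphi_n)\,k_{s_n-s_{n-1}}(\varphi_n,\varphi_{n-1})\cdots
k_{s_2-s_1}(\varphi_2,\varphi_1)\,j_{s_1}(\varphi_1,z).
\end{equation}
Equations (\ref{kernel}) and (\ref{Q}) give
$\rho(\varphi')k_s(\varphi',\varphi)=\rho(\varphi)Q_s(\varphi,\varphi')$, so
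this equals
\begin{equation}
\rho(\varphi_1)\,j_{s_1}(\varphi_1,z)\prod_{i=1}^{n-1}
Q_{s_{i+1}-s_i}(\varphi_i,\varphi_{i+1}).
\end{equation}
The past of a typical thermalized cell is therefore a Markov process with the
same transition law as the future of $\Gamma$. Its generator is
\begin{equation}
X^{-1}(L+c)X=L+2D\,\nabla\ln X\cdot\nabla .
\end{equation}
The noise has exactly the standard amplitude, $H/2\pi$ per e-fold. Volume
weighting changes only the drift.

For one field the backward drift is $b-2u$. For co-moving observers ending at
$\varphi_*$, the same calculation applies with $c=0$ and with $\rho$ replaced by
their time-integrated density. Beyond their starting point this density is
proportional to $m\chi$, where $\chi=\int_\varphi^{\varphi_*}e^{-S}d\varphi'$.
Their backward drift is thus $b-2u_0$, with $u_0=-D\chi'/\chi$. The extra
forward displacement per e-fold due to volume weighting is
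$\langle\delta\varphi\rangle=2(u-u_0)$. Integrating the identity
$[e^S(X'\chi-X\chi')]'=-cmX\chi$ from $\varphi$ to $\varphi_*$, we find
\begin{equation}
\langle\delta\varphi\rangle=-2D(\varphi)\int_\varphi^{\varphi_*}d\varphi'\,
\frac{c(X(\varphi'))}{D(\varphi')}\,
\exp\left[-\int_\varphi^{\varphi'}\frac{u+u_0-b}{D}\,d\varphi''\right].
\label{shift}
\end{equation}

This expression is exact and is always negative. For every potential and every
time variable, the bias is directed away from the end of inflation. The large
jumps towards it that dominate with a global proper-time cutoff \cite{LLM95} do
not appear.

In the limit of Section VI\,A, the bounds (\ref{bounds}) hold for $u_0$ as well
as $u$, since their proof used only $0\leq c\leq3$ and the divergence at
$\varphi_*$. At a fixed point of the slope, the integral in Eq.~(\ref{shift}) is
then dominated by its lower limit and tends to $3/b$. Hence
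\begin{equation}
\langle\delta\varphi\rangle=\frac{3H^3}{\pi H'}\,[1+o(1)],
\end{equation}
in agreement with the shift found in Ref.~\cite{AV}.

\section{Discussion}

I have shown that thermalized volumes can be compared in a way that is exactly
independent of the time variable. The resulting probabilities are positive and
additive, and do not depend on the initial conditions. They are realized as
limiting volume fractions in almost every eternal spacetime. To find them one
solves a single boundary value problem, Eq.~(\ref{Xeq}), and evaluates the flux
(\ref{flux}).

Unlike the $\epsilon$-prescription, the method needs neither a symmetric top nor
a region of negligible diffusion, and the ambiguity of Ref.~\cite{LM} is absent.
Unlike the spherical cutoff, it compares different minima and leads to a general
formula. Unlike the reheating-volume measure, it applies to the eternal
spacetimes themselves and reproduces the classical expansion factors,
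Eq.~(\ref{hilltop}).

The proofs refer to the branching model, in which sister cells evolve
independently. Spatial correlations, including the domain walls between
different minima, are not described. The function $X$ depends on the parameter
$K$, although this dependence drops out of both Eq.~(\ref{hilltop}) and
Eq.~(\ref{broad}). I have not treated bubble nucleation, or observers who appear
arbitrarily long after thermalization.

Nor have I shown that this is the only invariant measure. Its physical
assumption is that a region swept without regard to its future is a fair sample
of the universe. An ordering that looked ahead at the field could give a
different answer. Once this assumption is made, neither a clock nor an initial
state has to be chosen.

\end{document}
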